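# Continuous variable B92 quantum key distribution up to the entanglement breaking limit using two non-Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous variable B92 protocol is presented whose two signal states are superpositions of the vacuum and one Fock state. It uses heterodyne detection and one-way reverse reconciliation, and it is proved composably secure against coherent attacks at finite size. On a thermal-loss channel of any transmittance $\eta>0$, it yields key for every excess noise $\xi<2$. This threshold is optimal, since the channel is entanglement breaking for $\xi\ge2$. Non-Gaussian signals are shown to be necessary: every pair of pure Gaussian states falls to an intercept and resend attack for $\xi\ge3/2$. The key rate is at least of order $\eta^k$, where $k=O(1/(2-\xi))$, and a converse shows that no fixed pair of states with finite photon number moments improves this exponent by more than a constant factor.

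## 1 Introduction

Quantum key distribution (QKD) lets two distant parties, Alice and Bob, agree on a key that is secret from any eavesdropper, Eve, who obeys quantum mechanics. The first protocol used four signal states [1]. Bennett then showed that two nonorthogonal states suffice [2]. His B92 protocol pays for this economy with sensitivity to loss and noise, because Eve can sometimes identify the signal without error and hide her failures among the imperfections of the line.

In continuous variable (CV) QKD, Bob measures field quadratures. Srikara, Thapliyal and Pathak [3] proposed a CV B92 protocol with photon added and subtracted coherent states (PASCS). They computed its error rate on a pure-loss channel, discussed three individual attacks, and left collective attacks open. For two coherent states, Zhao et al. [4] proved asymptotic security against collective attacks. Matsuura et al. [5, 6] proved finite-size security against coherent attacks. The refined analysis [6] gives a rate linear in $\eta$ under pure loss, but its authors note that it remains fragile against excess noise. Two coherent or squeezed states have also been studied as tests of effective entanglement [7, 8], which is necessary for a key [9]. No proof can take two coherent states beyond $\xi\approx0.62$ (Section 5.2).

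The channel itself allows much more. Mele, Lami and Giovannetti [10] showed that its secret key capacity is positive exactly when $\xi<2$. Their protocols distribute and distill entanglement, and so need quantum processing at both ends.

Here we close the gap between two-state protocols and this limit. We construct a CV B92 protocol that is secure against all attacks (Theorem 1) and gives key for all $\xi<2$ (Theorem 2). We then show that Gaussian pairs cannot do this (Theorem 3), and that a growing loss exponent is unavoidable (Theorem 4).

Several ingredients come from earlier work. Encoding in $|0\rangle$ and $|k\rangle$ appears in the distillation protocol of [10]. Our proof follows the phase error method [11], and it takes from [5, 6] the bounded heterodyne estimators, the discarded rounds, and the use of Alice's qubit as a shield. Local randomization followed by a repetition code was used in [12]. The converse uses Matsumoto's geometric mean fidelity [13].

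Section 2 introduces the states and tools, Section 3 the protocol, and Section 4 its key rate. Section 5 contains the security proof and the two converses. Section 6 concludes.

## 2 Superpositions of the vacuum and a Fock state

Let $\Lambda$ be the channel with transmittance $0<\eta\le1$ and input-referred excess noise $\xi\ge0$ in shot-noise units. It maps the input mode $a$ to

$$b=\sqrt\eta\,a+\sqrt{\bar n}\,e_1^\dagger+\sqrt{G-\eta}\,e_2,\qquad \bar n=\eta\xi/2,\quad G=1+\bar n, \tag{1}$$

where the modes $e_1,e_2$ are in the vacuum. Equivalently, $\Lambda$ is a pure loss $\eta/G$ followed by an ideal amplifier of gain $G$. For $\xi\ge2$, Eve can implement it by heterodyning and resending, so no key is possible [9].

Our signals are

$$|\psi_\pm\rangle=\sqrt{1-\mu}\,|0\rangle\pm\sqrt\mu\,|k\rangle. \tag{2}$$

They are related to the PASCS, which is a displaced superposition of $|0\rangle$ and $|1\rangle$: for real $\alpha$, $aa^\dagger|\alpha\rangle=D(\alpha)[(1+\alpha^2)|0\rangle+\alpha|1\rangle]$. For any pair of pure states we choose phases so that $s=\langle\psi_+|\psi_-\rangle\ge0$, and we put $d=1-s$. The pair (2) has $d=2\mu$.

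The mean of a bounded function $g$ of the heterodyne outcome $\gamma$ is the expectation of

$$\mathrm{Op}(g)=\int g(\gamma)\,|\gamma\rangle\langle\gamma|\,\frac{d^2\gamma}{\pi},\qquad \|\mathrm{Op}(g)\|\le\sup|g|.$$

Write $\ell=\mathrm{Op}(g)$. We call $g$ *admissible* if $|g|\le1/5$ and $\ell^\dagger\ell=\mathrm{Op}(u)$ for some bounded real function $u$. For the states (2) we use

$$g_k(\gamma)=\frac{c\,\gamma^ke^{-\lambda|\gamma|^2}}{\sqrt{k!}},\qquad c=\frac{(2\lambda)^{k/2}}{5},\qquad \lambda=\frac1{(k+1)G}. \tag{3}$$

This function is admissible. First, $25|g_k|^2$ is a Poisson probability, so $|g_k|\le1/5$. Next, for $0<v<1$, integration in the Fock basis gives

$$\mathrm{Op}\big(v^{-1}e^{-(1/v-1)|\gamma|^2}\big)=v^{\hat n}. \tag{4}$$

Hence $\ell=c\,b^k(1+\lambda)^{-\hat n-1}/\sqrt{k!}$, with $\hat n=b^\dagger b$, and

$$\ell^\dagger\ell=c^2\binom{\hat n}{k}v^{\hat n+1},\qquad v=(1+\lambda)^{-2}. \tag{5}$$

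Applying $c^2v^{k+1}\partial_v^k/k!$ to (4) produces $u$. It is a polynomial times a decaying Gaussian, and so it is bounded.

## 3 Continuous variable B92 protocol

We assume an ideal source and detector, a shared phase reference, and an authenticated public channel. The protocol is defined for any two pure states and any admissible $g$. Alice and Bob also fix integers $N,m,n$ and numbers $0<\beta\le1/5$, $0<p<1/3$ and $t_0\ge0$. Let $K=\lfloor(1-3p)N/n\rfloor$.

1. Alice draws $N$ independent uniform signs. For each sign $x$ she sends a block of $m$ pulses, all in the state $|\psi_x\rangle$.

2. Bob heterodynes every pulse and computes $\bar g=\frac1m\sum_ig(\gamma_i)$ for each block. After the transmission he labels the blocks independently as *key*, *test* or *void*, with probabilities $1-2p$, $p$ and $p$. He announces the labels, and the void blocks are discarded.

3. For each test block Alice reveals $x$, and Bob privately computes
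$$t=\frac1{m^2}\Big[\sum_iu(\gamma_i)+\sum_{i\ne j}g(\gamma_i)^*g(\gamma_j)\Big]-2x\beta\,\mathrm{Re}\,\bar g+\beta^2.$$
He aborts if these values sum to more than $pNt_0$, or if there are fewer than $nK$ key blocks.

4. For each key block Bob draws a sign $z$ with probability $(1+2z\,\mathrm{Re}\,\bar g)/2$.

5. Bob divides the first $nK$ key blocks into $K$ groups of $n$. In each group he keeps $z_1$ as a raw bit and announces the products $z_1z_i$. Alice estimates $z_1$ by a majority vote of the $n$ signs $x_iz_1z_i$.

6. Bob sends an error syndrome and a two-universal hash tag of $\lceil\log_2(1/\varepsilon_{\rm cor})\rceil$ bits, $r$ bits in all. Alice corrects her string and announces an abort if its tag differs. Otherwise both parties compress their strings to $K_{\rm f}$ bits by two-universal hashing.

The probability of finishing with different keys is at most $\varepsilon_{\rm cor}$. Let $\varepsilon_{\rm sec}$ be the trace distance of Bob's key from a uniform key independent of Eve, weighted by the probability of not aborting. The protocol is then composably secure with parameter $\varepsilon_{\rm cor}+\varepsilon_{\rm sec}$ [14]. Write $h$ for the binary entropy.

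**Theorem 1.** *For $\delta>0$, put $w=(1-s^m)/2$, $t_*=\max(1,\frac52\sup|t|)$ and*

$$q=\frac NK\Big(\frac52t_0+10\beta^2w+2\delta\Big),\qquad \varepsilon_0=2e^{-Np^2\delta^2/(2t_*^2)}. \tag{6}$$

*If $q\le1/2$, then under every attack*

$$\varepsilon_{\rm sec}\le2\sqrt{2\varepsilon_0}+2^{-[K(1-h(q))-r-1-K_{\rm f}]/2}. \tag{7}$$

The proof is in Section 5.1. It assumes neither a Gaussian attack nor a photon number cutoff.

## 4 Information gain per transmitted state

Let $R$ be the number of secret bits per pulse as $N\to\infty$. We require the security parameter, and the abort probability on the honest channel, to tend to zero.

Suppose that the honest channel is memoryless and that its outputs satisfy $\langle\ell\rangle_x=x\beta$. Define

$$\nu=\tfrac12\sum_x\langle\ell^\dagger\ell\rangle_x-\beta^2,\qquad \kappa=d\nu/\beta^2.$$

**Lemma 1.** *If $0<d\le10^{-3}$ and $\kappa\le2\times10^{-4}$, then a rate $R\ge4d\beta^2$ is achievable.*

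*Proof.* Take $m=\lceil1/(100d)\rceil$ and $n=\lceil2/\beta^2\rceil$, so that
$$0.01\le md\le0.011,\qquad 2\le n\beta^2\le2.04.$$
Given $x$, the pulses of a block are independent, so $t$ has mean $\nu/m$. With $t_0=\nu/m+\delta$, Step 3 passes with probability tending to one.

The products $x_iz_i$ are independent with mean $2\beta$. By Hoeffding's inequality, each of Alice's votes fails with probability at most $e^{-2n\beta^2}\le e^{-4}$. The failures are independent, so $r=K(h(e^{-4})+\delta)$ suffices for large $N$.

Since $w\le md/2$, the limit of $q$ as $N\to\infty$ and then $p,\delta\to0$ is at most

$$n\beta^2\Big(\frac{5\kappa}{2md}+5md\Big)\le2.04\,(0.05+0.055)<0.215.$$

Also $h(0.215)<0.752$ and $h(e^{-4})<0.133$. For sufficiently small fixed $p$ and $\delta$, Theorem 1 therefore gives $R\ge0.1/(mn)\ge4d\beta^2$. ∎

For the states (2), the squared signal scales as $\eta^k$, whereas the thermal contribution to $\nu$ scales as $\bar n^k$. Any gap between $\bar n$ and $\eta$ can thus be magnified by increasing $k$.

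**Theorem 2.** *Let $0\le\xi<2$. Choose the states (2) with*

$$k=\Big\lceil\frac{10.5}{\ln(2/\xi)}\Big\rceil,\qquad\mu=5\times10^{-6}\cdot4^{-k},$$

*taking $k=1$ if $\xi=0$. For every $0<\eta\le1$, the protocol achieves on $\Lambda$ the rate*

$$R\ge10^{-12}\Big(\frac{\eta}{16(k+1)}\Big)^k. \tag{8}$$

*Consequently, two-state QKD over $\Lambda$ is possible if and only if $\xi<2$.*

*Proof.* Use $g=g_k$. By phase covariance, only the term $|k\rangle\langle0|$ of the input contributes to $\langle\ell\rangle_x$. The pure loss multiplies this term by $(\eta/G)^{k/2}$. The amplifier maps a Husimi function $Q(\gamma)$ to $Q(\gamma/\sqrt G)/G$. Thus $\langle\ell\rangle_x=x\beta$, where $\beta=\sqrt{\mu(1-\mu)}\,\beta_0$ and

$$\beta_0=\frac{c\,\eta^{k/2}}{k!\,G^{k+1}}\int|\gamma|^{2k}e^{-(\lambda+1/G)|\gamma|^2}\frac{d^2\gamma}\pi=\frac{c\,\eta^{k/2}}{(1+\lambda G)^{k+1}}\ge\frac{c\,\eta^{k/2}}e. \tag{9}$$

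The operator (5) is diagonal, so $\nu\le(1-\mu)\nu_0+\mu\nu_k$, where $\nu_i$ is its expectation in $\Lambda(|i\rangle\langle i|)$. The vacuum becomes a thermal state, which gives

$$\nu_0=c^2\sum_i\binom ik\frac{v^{i+1}\bar n^i}{G^{i+1}}=\frac{c^2\bar n^k}{(1+2\lambda G+\lambda^2G)^{k+1}}.$$

Therefore

$$\frac{\nu_0}{\beta_0^2}\le\Big(\frac\xi2\Big)^k(1+\lambda^2G^2)^{k+1}\le\sqrt e\,\Big(\frac\xi2\Big)^k. \tag{10}$$

For the input $|k\rangle$, we use $v<1$, expand $b^k$ with (1), and use $\bar n\le\eta$:

$$\nu_k\le\frac{c^2}{k!}\langle b^{\dagger k}b^k\rangle=c^2\sum_i\binom ki^2\eta^i\bar n^{k-i}\le c^2(4\eta)^k\le e^24^k\beta_0^2.$$

Combining these estimates with $d=2\mu$ gives

$$\kappa\le2\sqrt e\,e^{-10.5}+\frac{2e^24^k\mu}{1-\mu}<1.7\times10^{-4}.$$

Lemma 1 now yields $R\ge8\mu^2(1-\mu)\beta_0^2$. Substituting (3) and (9), and using $G\le2$ and $8(1-\mu)>e^2$, proves (8). ∎

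The same argument covers the states of [3], when they are used with the present measurement and post-processing.

**Corollary.** *For $0<\eta\le1$ and $\xi\le10^{-4}$, the PASCS with amplitudes $\alpha$ and $i\alpha$ give a positive rate against coherent attacks for all sufficiently small $\alpha>0$.*

*Proof.* Up to $O(\alpha^2)$, the states are $|0\rangle+2\alpha|1\rangle$ and $|0\rangle+2i\alpha|1\rangle$, so $d\sim4\alpha^2$. The means of $g_1$ are $2\alpha\beta_0$ and $2i\alpha\beta_0$, again up to $O(\alpha^2)$. Let $g_0$ be their exact midpoint. The function $e^{i\phi}(g_1-g_0)/2$ is admissible, and for a suitable $\phi$ its means are $\pm\beta$ with $\beta\sim\alpha\beta_0/\sqrt2$. Since $\nu\to\nu_0/4$, Eq. (10) gives $\kappa\to2\nu_0/\beta_0^2\le\sqrt e\,\xi$. Lemma 1 applies. ∎

## 5 Security analysis of the protocol

We first prove Theorem 1. We then give two attacks that apply to every *two-state protocol*. By this we mean that Alice prepares each pulse in $|\psi_+\rangle$ or $|\psi_-\rangle$, with arbitrarily correlated classical choices. Bob's measurements and the two-way public discussion are unrestricted.

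### 5.1 Coherent attack

**Source replacement.** Alice may equivalently prepare each block as

$$\frac1{\sqrt2}\sum_{x=\pm}|x\rangle_A|\psi_x\rangle^{\otimes m},\qquad|\pm\rangle=\frac{|0\rangle\pm|1\rangle}{\sqrt2},$$

and obtain $x$ by measuring $X=\sigma+\sigma^\dagger$, where $\sigma=|0\rangle\langle1|$. Whatever Eve does, Alice's qubits have a product marginal in which each is found in $|1\rangle$ with probability $w$.

Let $L=\frac1m\sum_i\ell_i$, where $\ell_i$ acts on the $i$th received pulse of a block. The mean of $t$ is the expectation of

$$T=(L-\beta X)^\dagger(L-\beta X).$$

Step 4 is the measurement with operators $[1+z(L+L^\dagger)]/2$.

**A coherent version of Step 4.** Define

$$J=L+\beta(\sigma-\sigma^\dagger)=(L-\beta X)+2\beta\sigma.$$

Then $J+J^\dagger=L+L^\dagger$ and $\|J\|\le2/5$. With two new qubits $Z$ and $F$, the map

$$U=|0\rangle_Z\Big[\sqrt{\tfrac45}\,|0\rangle_F+\big(\tfrac15-\tfrac54J^\dagger J\big)^{1/2}|1\rangle_F\Big]+\sqrt{\tfrac54}\,|1\rangle_Z|0\rangle_F\,J$$

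is an isometry. Measuring $Z$ in the basis $(|0\rangle+z|1\rangle)/\sqrt2$ gives exactly the operators $[1+z(L+L^\dagger)]/2$. Hence replacing Step 4 by $U$ and this measurement leaves the joint state of Bob's signs, the test data and Eve unchanged.

If $Z$ is instead measured in the basis $|0\rangle,|1\rangle$, we call the outcome $1$ a phase error. Its operator satisfies

$$\tfrac54J^\dagger J\le\tfrac52T+10\beta^2|1\rangle\langle1|_A, \tag{11}$$

because $(A+B)^\dagger(A+B)\le2A^\dagger A+2B^\dagger B$.

**Counting phase errors.** Suppose that phase errors are measured in the key blocks, and that $A$ is measured in the basis $|0\rangle,|1\rangle$ in the void blocks. Assign each block a score:

- $1/(1-2p)$ for a key block with a phase error;
- $-5t/(2p)$ for a test block;
- $-10\beta^2/p$ for a void block with outcome $1$;
- zero otherwise.

Each score has modulus at most $t_*/p$. The labels are independent of Eve's attack, and (11) holds in every state. The mean of each score, conditioned on all earlier outcomes, is therefore nonpositive.

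By the Azuma–Hoeffding inequality, the total score exceeds $N\delta$ with probability at most $\varepsilon_0/2$. The number of void blocks with outcome $1$ is binomial with parameters $N$ and $pw$. It exceeds $Np(w+\delta)$ with probability at most $e^{-2Np^2\delta^2}\le\varepsilon_0/2$. Since $10\beta^2<1$, it follows that

$$\Pr[\text{Step 3 passes and there are more than }qK\text{ phase errors}]\le\varepsilon_0. \tag{12}$$

In each group of Step 5, the parity of the phase errors commutes with all announced products $z_1z_i$ and anticommutes with $z_1$. It is thus the phase error of the logical qubit that carries the raw bit. Taking parities cannot increase the number of errors, so (12) also holds for the $K$ logical qubits.

**Privacy amplification.** Let $E$ contain Eve's system and all announcements up to Step 5. We may take $E$ finite dimensional, since truncating it changes the final state arbitrarily little and our bound does not depend on its dimension.

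Let $|\Theta\rangle$ purify the subnormalized state of the logical qubits and $E$ on the event that Step 3 passes. If this event has probability at most $2\varepsilon_0$, then (7) is immediate. Otherwise, project onto the set $S$ of phase error patterns of weight at most $qK$, obtaining
$$|\Theta'\rangle=\sum_{e\in S}|e\rangle|\theta_e\rangle.$$
By (12), its purified distance from $|\Theta\rangle$ is at most $\varepsilon=\sqrt{2\varepsilon_0}$.

For any raw key value $\mathbf z$, the remaining vector is $2^{-K/2}\sum_e\pm|\theta_e\rangle$. By the Cauchy–Schwarz inequality, its outer product is at most $2^{-K}|S|\sum_e|\theta_e\rangle\langle\theta_e|$, as in [15]. Since $|S|\le2^{Kh(q)}$,

$$H_{\min}^\varepsilon(\mathbf Z|E)\ge K(1-h(q)).$$

This bound concerns only $\mathbf Z$ and $E$, so it holds in the actual protocol.

Finally we use two standard facts [14]. Revealing any $r+1$ classical bits, here the syndrome, the tag and Alice's reply, lowers $H_{\min}^\varepsilon$ by at most $r+1$. Two-universal hashing to $K_{\rm f}$ bits leaves a trace distance of at most $2\varepsilon+2^{-(H^\varepsilon_{\min}-K_{\rm f})/2}$ from an ideal key. These give (7). ∎

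### 5.2 Intercept and resend attack on Gaussian states

**Theorem 3.** *If $\xi\ge3/2$, then no two-state protocol with pure single-mode Gaussian signals produces key over $\Lambda$, for any $\eta$.*

*Proof.* Suppose that two probability densities satisfy $\mathcal B=\int\sqrt{P_+P_-}\ge s>0$. Choose unit vectors with $\langle\theta_+|\theta_-\rangle=s/\mathcal B$. The map $\psi_x\mapsto\sqrt{P_x}\otimes\theta_x$ preserves inner products, so Eve can measure $\psi_x$ and obtain a sample of $P_x$.

Let $V_\pm$ be the covariance matrices of the signals, with the vacuum normalized to $I$. Take $P_x$ to be the normal density with the mean of $\psi_x$ and covariance $V_x+I/2$. Eve adds independent noise of covariance $(\xi-3/2)I$ to her sample, scales it by $\sqrt\eta$, and sends the coherent state with that mean. The result has covariance $I+\eta[V_x+(\xi-1)I]$ and equals $\Lambda(\psi_x)$. Such a measure and prepare attack rules out a key [9]. It remains to prove that $\mathcal B\ge s$.

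Put $\bar V=(V_++V_-)/2$ and $D=\det\bar V$, and let $\Delta$ be the difference of the means. Gaussian integration gives

$$s=D^{-1/4}e^{-\Delta^T\bar V^{-1}\Delta/8},\qquad \mathcal B=\frac{\prod_x\det(V_x+I/2)^{1/4}}{\det(\bar V+I/2)^{1/2}}\,e^{-\Delta^T(\bar V+I/2)^{-1}\Delta/8}.$$

The exponential in $\mathcal B$ is at least that in $s$, so it suffices to compare the prefactors.

Let $V_x$ have eigenvalues $e^{\pm r_x}$ with $r_x\ge0$, and put $C_\pm=\cosh[(r_+\pm r_-)/2]$. Then $D=[2+\mathrm{tr}(V_+V_-^{-1})]/4$ lies in $[C_-^2,C_+^2]$. Also

$$\det(V_x+I/2)=\tfrac54+\cosh r_x,\qquad\det(\bar V+I/2)=D+C_+C_-+\tfrac14.$$

The required inequality is therefore

$$D\Big(\tfrac9{16}+\tfrac52C_+C_-+C_+^2+C_-^2\Big)-\Big(D+C_+C_-+\tfrac14\Big)^2\ge0.$$

The left side is concave in $D$. At the endpoints $D=C_\pm^2$ it equals $(C_\pm^2-1)(\frac1{16}+\frac12C_+C_-)\ge0$. ∎

Two coherent states fail much earlier, by the familiar homodyne attack. Eve measures the quadrature in which they differ and resends a suitably displaced Gaussian state with variances $W-\eta$ and $W$, where $W=1+\eta\xi$. This reproduces both outputs and is physical when $W(W-\eta)\ge1$. The resulting bound on $\xi$ rises from $1/2$ at high loss to $(\sqrt5-1)/2$ at $\eta=1$.

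### 5.3 Attack on the low photon number components

Below $\xi=2$, Eve can still imitate an intercept and resend attack on the part of Bob's state that contains few photons. This limits the rate at high loss.

**Theorem 4.** *Let $0<\xi<2$, and let $j\ge0$ be an integer with $(\xi/2)^j\ge3/4$. Fix any two pure states whose photon numbers have finite moments of order $j+1$. The best rate of a two-state protocol using them over $\Lambda$ is $O(\eta^{j+1}\log(1/\eta))$ as $\eta\to0$.*

*Proof.* We may assume $s<1$. Let $Q_x=|\langle\gamma|\psi_x\rangle|^2/\pi$ and $\mathcal B=\int\sqrt{Q_+Q_-}$. The coherent state resolution of the identity gives $\mathcal B\ge s$. Equality would make the ratio of the two Bargmann functions real, hence constant, which would force $s=1$. Thus $\mathcal B>s$.

Let $\rho_x=\Lambda(\psi_x)$, let $P$ project onto at most $j$ photons, and put $\rho_x'=P\rho_xP$. Write $\Psi_x$ for $\psi_x$ together with the vacua in (1), and let $a_\xi=a+\sqrt{\xi/2}\,e_1^\dagger$. Then $b^i\Psi_x=\eta^{i/2}a_\xi^i\Psi_x$, so

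$$p_x:=\mathrm{Tr}[(1-P)\rho_x]\le\|b^{j+1}\Psi_x\|^2=O(\eta^{j+1}). \tag{13}$$

**The high-loss limit.** Let $\Pi$ project onto the vacuum of $b$. Since $1-\Pi\le b^\dagger b$, for $i,l\le j$ we have

$$\frac{\sqrt{i!\,l!}}{\eta^{(i+l)/2}}\langle i|\rho_x|l\rangle=\langle a_\xi^l\Psi_x|\Pi|a_\xi^i\Psi_x\rangle=(M_x)_{il}+O(\eta), \tag{14}$$

where $(M_x)_{il}=\langle a_\xi^l\Psi_x|a_\xi^i\Psi_x\rangle$. Regard $M_x$ as a quadratic form on polynomials $f$ of degree at most $j$. Taylor expansion in $e_1^\dagger$ gives

$$M_x[f]=\|f(a_\xi)\Psi_x\|^2=\sum_{i=0}^j\frac{(\xi/2)^i}{i!}\|f^{(i)}(a)\psi_x\|^2.$$

Write $\hat f=f(a)$. With $\xi/2$ replaced by $1$, this sum equals $\langle\hat f\hat f^\dagger\rangle=\int|f|^2Q_x$. The hypothesis on $j$ therefore implies

$$M_x[f]\ge\tfrac14\langle\hat f^\dagger\hat f\rangle+\tfrac34\langle\hat f\hat f^\dagger\rangle=\int(\mathrm{Re}f)^2Q_x+\tfrac14\|(\hat f-\hat f^\dagger)\psi_x\|^2. \tag{15}$$

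The first inequality shows that $M_x$ is positive definite. Hence $\rho'_x$ is invertible on the range of $P$ for small $\eta$.

Any two positive definite matrices can be written as $A_x=\sum_i\omega_{x,i}^2|\phi_i\rangle\langle\phi_i|$, with $\omega_{x,i}>0$ and a common, not necessarily orthogonal, basis $\phi_i$. Their geometric mean is
$$A_+\#A_-=\sum_i\omega_{+,i}\omega_{-,i}|\phi_i\rangle\langle\phi_i|=A_+^{1/2}\big(A_+^{-1/2}A_-A_+^{-1/2}\big)^{1/2}A_+^{1/2}.$$
It is continuous and covariant under congruences. Minimizing coordinate by coordinate gives

$$(M_+\#M_-)[1]=\frac2\pi\int_0^\infty\min_f\big(M_+[f]+y^{-2}M_-[1-f]\big)\,dy.$$

We insert (15) and minimize over $\mathrm{Re}f(\gamma)$ at each point:

$$(M_+\#M_-)[1]\ge\frac2\pi\int_0^\infty dy\int\frac{Q_+Q_-}{y^2Q_++Q_-}\,d^2\gamma=\mathcal B.$$

The rescaling in (14) is a congruence that fixes $|0\rangle$. Consequently,

$$\mathrm{Tr}(\rho'_+\#\rho'_-)\ge\langle0|\rho'_+\#\rho'_-|0\rangle\ge\mathcal B-o(1). \tag{16}$$

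**The attack.** Take the decomposition above for $A_x=\rho'_x$, and define

$$\chi_{x,i}=\omega_{x,i}\,\rho_x(\rho'_x)^{-1}\phi_i.$$

Then $P\chi_{x,i}=\omega_{x,i}\phi_i$. The remainder $\rho_x-\sum_i|\chi_{x,i}\rangle\langle\chi_{x,i}|$ is a Schur complement of $\rho_x$, so it is positive. Write it as $\sum_l|\tau_{x,l}\rangle\langle\tau_{x,l}|$.

The number $\zeta=\sum_i\langle\chi_{+,i}|\chi_{-,i}\rangle$ differs from $\mathrm{Tr}(\rho'_+\#\rho'_-)$ by at most $\sqrt{p_+p_-}$. By (13) and (16), $|\zeta|>s$ for small $\eta$. Choose unit vectors with $\langle\theta_+|\theta_-\rangle=s/\zeta$, and let Eve apply

$$|\psi_x\rangle\mapsto\sum_i|\chi_{x,i}\rangle_B|i,\theta_x\rangle_E+\sum_l|\tau_{x,l}\rangle_B|x,l\rangle_E.$$

Here the vectors $|x,l\rangle$ are orthonormal and orthogonal to those in the first sum. This map preserves inner products and gives Bob exactly $\rho_x$. It defines a channel $\Gamma$ on the span of the signals, which no two-state protocol can distinguish from $\Lambda$.

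**The rate bound.** The two-way secret key capacity of a channel is at most the largest squashed entanglement between its output and a reference that purifies its input [16]. This also holds for infinite dimensional outputs of bounded entropy [17]. It applies to $\Gamma$, whose outputs have bounded energy.

A normalized input $\sum_x|a_x\rangle|\psi_x\rangle$ satisfies $\sum_x\|a_x\|^2\le1/(1-s)$. Its output therefore has weight at most $p'=(p_++p_-)/(1-s)$ outside $P$.

Measure $E$ in an orthonormal basis that respects the labels $i$ and $(x,l)$. Each outcome leaves a pure state of Schmidt rank at most two. Its component inside $P$ is a product vector, because $P\chi_{+,i}$ and $P\chi_{-,i}$ are parallel. If that state has weight $y$ outside $P$, its entanglement entropy is thus at most $h(\min(y,1/2))$.

By concavity, the average entanglement entropy is at most $h(p')$ for small $\eta$. This average bounds the squashed entanglement, so $R\le h(p')$. Equation (13) completes the proof. ∎

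Define the optimal loss exponent $k_*(\xi)$ as the infimum of those $k$ for which some fixed pair of states, with all photon number moments finite, achieves $R=\Omega(\eta^k)$. Theorems 2 and 4 give, for $0<\xi<2$,

$$\Big\lfloor\frac{\ln(4/3)}{\ln(2/\xi)}\Big\rfloor+1\le k_*(\xi)\le\Big\lceil\frac{10.5}{\ln(2/\xi)}\Big\rceil. \tag{17}$$

In particular, $k_*(\xi)=\Theta(1/(2-\xi))$ as $\xi\to2$.

## 6 Conclusion

Two non-Gaussian states, heterodyne detection and classical post-processing give a key secure against coherent attacks on every thermal-loss channel that can carry a key at all. No pair of pure Gaussian states can do so. This establishes a rigorous advantage for the idea in [3] of using non-Gaussian signals in CV B92.

The results concern the noise threshold and the loss exponent. The rate (8) is far too small for practical use, and we claim no improvement in rate at low noise. We have also not proved the original sifting rule of [3] secure. The exact exponent in (17), the exact threshold for Gaussian pairs, and the best rate when the two states may depend on $\eta$ remain open.
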